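\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}{Claim}[section]
\def\ex{\mathrm{ex}}
\def\QED{\hfill \rule{7pt}{7pt}}
\newcommand{\dU}{\mathcal{U}}

\begin{document}
\title{Multicolor Ramsey numbers of $4$-cycles: missing lines and the limit of the Tur\'an bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-color Ramsey number of the $4$-cycle satisfies $R_k(C_4)\le k^2+k+1$, by a theorem of Chung and Irving from 1974. This bound has since been lowered only by two, and only for even $k$. We show that it is not tight up to an additive constant along any infinite sequence of $k$, by proving
$$R_k(C_4)\le k^2+k-(1-o(1))k^{2/3}.$$
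When $k$ is the cube of a prime power, this is the best bound that the Tur\'an number of $C_4$ can give, including the coefficient of $k^{2/3}$.

The proof develops the completion idea behind the stability theorem of He, Ma and Yang. We regard the largest color class as a projective plane from which up to about $k^{2/3}$ points and lines are missing, and we put them back. As a by-product, we determine $\ex(q^2+q+1-r,C_4)$ up to an additive error $o(q)$ for all prime powers $q$ and all $r=o(q^{2/3})$.
\end{abstract}

\section{Introduction}
The {\it Ramsey number} $R_k(C_4)$ is the least $n$ such that every coloring of the edges of $K_n$ with $k$ colors contains a monochromatic cycle of length four. Its study goes back to Chung \cite{Ch74}, Irving \cite{Ir74}, and Chung and Graham \cite{CG75}, and its leading term has been known since then. The standard estimates are as follows.

\begin{thm}[Chung \cite{Ch74}, Irving \cite{Ir74}; Lazebnik--Woldar \cite{LW00}, Lazebnik--Mubayi \cite{LM02}]\label{Thm:old}
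For every $k\ge 2$, we have $R_k(C_4)\le k^2+k+1$. If $k$ is a prime power, then $R_k(C_4)\ge k^2+2$.
\end{thm}

The upper bound stood for half a century, until Li and Lin \cite{LL25} obtained $R_k(C_4)\le k^2+k-1$ for even $k\ge 6$. To our knowledge, no improvement was known for large odd $k$. It therefore remained open whether the upper bound is attained for infinitely many $k$, either exactly or up to an additive constant. Our main result answers both questions in the negative.

\begin{thm}\label{Thm:main}
As $k\to\infty$, we have $R_k(C_4)\le k^2+k-(1-o(1))k^{2/3}$.
\end{thm}

All of these upper bounds come from the largest color class. Let $\ex(n,C_4)$ be the largest number of edges in a $C_4$-free graph on $n$ vertices, and put
$$\tau(k)=\min\Big\{n:\ k\cdot \ex(n,C_4)<\binom n2\Big\}.$$
Then $R_k(C_4)\le \tau(k)$. We do not determine $R_k(C_4)$, and a gap of order $k$ remains for prime powers. We do determine how far the inequality $R_k(C_4)\le\tau(k)$ can lead.

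\begin{thm}\label{Thm:tau}
As $k\to\infty$, we have $\tau(k)\le k^2+k-(1-o(1))k^{2/3}$. If $k$ is the cube of a prime power, then $\tau(k)>k^2+k-k^{2/3}-k^{1/3}$.
\end{thm}

The upper bound needs a very accurate estimate of $\ex(n,C_4)$ for $n=q^2+q+1-r$. The case $r=0$ is a theorem of F\"uredi.

\begin{thm}[F\"uredi \cite{Fu83,Fu96}]\label{Thm:Furedi}
For every integer $q\ge 14$, we have $\ex(q^2+q+1,C_4)\le \frac12q(q+1)^2$.
\end{thm}

For even $q$, Firke, Kosek, Nash and Williford \cite{FKNW} proved $\ex(q^2+q,C_4)\le\frac12q(q+1)^2-q$. For larger $r$, the closest earlier work is that of Ma and Yang \cite{MY23}. They proved
$$\ex(q^2+q+1-r,C_4)\le \tfrac12q(q+1)^2-(1-\epsilon)rq$$
when $r=\Omega(1/\epsilon)$ and $r=O(\epsilon q)$.\footnote{A corollary in the arXiv version of \cite{MY23} writes the subtracted term as $(r+o(1))q$ for large $r=o(q)$. Its proof gives $(1+o(1))rq$, and it must be read in this way, in view of \eqref{equ:subplane} below.} The error here is proportional to $rq$, whereas the Ramsey problem leaves only about $q/2$ edges to spare. We prove the following, with no condition on the parity of $q$.

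\begin{thm}\label{Thm:Turan}
For every $\epsilon\in(0,1)$, every sufficiently large integer $q$ and every integer $0\le r\le(1-\epsilon)q^{2/3}$,
$$\ex(q^2+q+1-r,C_4)\le \frac12q(q+1)^2-rq+\frac12r^{3/2}+\epsilon q.$$
\end{thm}

\begin{corollary}\label{Coro:Turan}
If $q$ is a prime power and $0\le r=o(q^{2/3})$, then $\ex(q^2+q+1-r,C_4)=\frac12q(q+1)^2-rq+o(q)$. The condition $r=o(q^{2/3})$ cannot be relaxed to $r=O(q^{2/3})$.
\end{corollary}

Our approach comes from the stability theorem of He, Ma and Yang \cite{HMY}. For even $q$, they showed that a $C_4$-free graph on $q^2+q+1$ vertices which is within $(\frac12-o(1))q$ edges of F\"uredi's bound lies in a polarity graph. Their key idea, which builds on F\"uredi's work, is to complete the graph by additions only. Neighborhoods are treated as lines. A count of deficiencies produces many vertices at which the lines fit together exactly, and this local structure is used to construct the lines that are absent.

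In our setting points are absent as well as lines, and about $rq$ of the existing lines are too short. The embedding theorem used in \cite{HMY} is then unavailable, so we carry out the completion directly, one vertex at a time. We locate a missing line as a large clique of non-collinear points. This idea goes back to Bruck's theorem on nets \cite{Br63} (see also Metsch \cite{Me91}). We also borrow the signed deficiency of \cite{MY23}.

The paper is arranged as follows. Section \ref{sec:preli} contains notation and basic identities. In Section \ref{sec:outline} we reduce Theorem \ref{Thm:Turan} to three lemmas, which are proved in Sections \ref{sec:reduce}, \ref{sec:one} and \ref{sec:last}. The other results are derived in Section \ref{sec:Ramsey}, and Section \ref{sec:concluding} contains some remarks.

\section{Preliminaries}\label{sec:preli}

\subsection{General notation}
For a graph $G$ with vertex set $V$, we write $e(G)$, $\Delta(G)$, $N(v)$ and $d(v)$ for the number of edges, the maximum degree, the neighborhood and the degree. For a function $\phi$ on $V$ and a set $B\subseteq V$, let $\phi(B)=\sum_{v\in B}\phi(v)$ and $\|\phi\|^2=\sum_{v\in V}\phi(v)^2$.

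Two distinct vertices are {\it covered} if they have a common neighbor, and {\it uncovered} otherwise. Let $\dU$ be the graph on $V$ formed by the uncovered pairs. Let $U(v)$ be the neighborhood of $v$ in $\dU$, and put $U[v]=U(v)\cup\{v\}$ and $u(v)=|U(v)|$. A clique of $\dU$ is called a {\it free set}. The members of a free set have pairwise disjoint neighborhoods. If $G$ is $C_4$-free, then it stays so when we add a new vertex whose neighborhood is a free set.

All asymptotic notation refers to $q\to\infty$ with $\epsilon$ fixed. Implied constants may depend on $\epsilon$, but all estimates are uniform in $r$ and $G$.

\subsection{Polarity graphs}
For a prime power $q$, let $ER_q$ be the graph on the points of $PG(2,q)$ in which distinct points $x,y$ are adjacent if $x_0y_0+x_1y_1+x_2y_2=0$. It is $C_4$-free, with $q^2+q+1$ vertices, $\frac12q(q+1)^2$ edges and maximum degree $q+1$ (see \cite{Br66,ERS}). If $\mathbb F_m$ is a subfield of $\mathbb F_q$, then the points defined over $\mathbb F_m$ induce a copy of $ER_m$.

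\subsection{$C_4$-free graphs}
From now on $q$ is a large integer, and $G$ is a $C_4$-free graph on $n=q^2+q+1-r$ vertices, where $r=r(G)\ge0$. Define
$$f(v)=q+1-d(v),\qquad f^-(v)=\max\{-f(v),0\},\qquad g(v)=f(N(v))-r.$$
We call $f(v)$ the {\it deficiency} of $v$. Let $S_i$ be the set of vertices of degree $i$, and let $S=\{v:f(v)\ge1\}$. We shall use four parameters of $G$:
$$\xi=f(V)-r(q+1),\quad W=\sum_{v\notin S}g(v),\quad Z=-\sum_{v\in S}g(v),\quad \Phi=\sum_{v\in V}f(v)(f(v)-1).$$
Note that $\Phi\ge0$. Since $2e(G)=(q+1)n-f(V)$, we have
\begin{equation}\label{equ:edges}
2e(G)=q(q+1)^2-2r(q+1)+q+1-\xi.
\end{equation}
Thus deleting an edge increases $\xi$ by $2$. Deleting a vertex $v$ increases $r$ by $1$ and decreases $\xi$ by $2f(v)$.

\begin{prop}
The following identities hold:
\begin{align}
u(v)&=qf(v)+g(v)\quad\mbox{for every } v\in V,\label{equ:u}\\
W&=\sum_{v\notin S}u(v)+qf^-(V),\label{equ:W}\\
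W+\Phi&=q\xi+r(r-1)+Z.\label{equ:balance}
\end{align}
\end{prop}
\begin{proof}
Exactly $\sum_{w\in N(v)}(d(w)-1)=qd(v)-f(N(v))$ vertices are covered with $v$. This gives \eqref{equ:u}, and \eqref{equ:W} follows. Finally,
$$W-Z=g(V)=\sum_{w}f(w)d(w)-rn=qf(V)-\Phi-rn=q\xi+r(r-1)-\Phi.\qedhere$$
\end{proof}

Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and put $M=qI+J-A^2$. The diagonal entries of $M$ are the deficiencies. Off the diagonal, $M$ agrees with the adjacency matrix of $\dU$.

\begin{lem}\label{Lem:exchange}
For $z,v\in V$, the difference $|N(z)\cap U(v)|-|N(v)\cap U(z)|$ equals $0$ if $z$ and $v$ are adjacent, and $f(v)-f(z)$ otherwise. In particular,
\begin{equation}\label{equ:transversal}
|N(z)\cap U[v]|=1+|N(v)\cap U(z)|\quad\mbox{for all } z\in S_{q+1} \mbox{ and } v\in S_q.
\end{equation}
\end{lem}
\begin{proof}
We have $(AM)_{zv}=|N(z)\cap U(v)|+A_{zv}f(v)$ and $(MA)_{zv}=|N(v)\cap U(z)|+A_{zv}f(z)$. Their difference is $(AJ-JA)_{zv}=f(v)-f(z)$.
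\end{proof}

\begin{lem}\label{Lem:codegree}
If $\Delta(G)\le q+1$ and $x,y$ are covered, then
$$|U(x)\cap U(y)|\le r+g(x)+g(y)+f(x)f(y)\le f(N(x))+f(N(y))+f(x)f(y).$$
\end{lem}
\begin{proof}
Since $x\notin U(y)$, the sets $N(z)\cap U(y)$ with $z\in N(x)$ are pairwise disjoint, and they avoid $U(x)$. Exactly $q-f(x)$ neighbors $z$ of $x$ are not adjacent to $y$. Each of them has $|N(z)\cap U(y)|\ge f(y)-f(z)$ by Lemma \ref{Lem:exchange}. Hence
$$|U(x)\cap U(y)|\le u(y)-(q-f(x))f(y)+f(N(x)),$$
and we apply \eqref{equ:u}.
\end{proof}

A vertex $w$ is {\it perfect} if $d(w)=q+1$ and $u(w)=0$. Perfect vertices play the role of the vertices with ``property 1'' in \cite{HMY}.

\begin{lem}\label{Lem:perfect}
Suppose that $\Delta(G)\le q+1$ and $w$ is perfect. Then $f(N(w))=r$, every $v\in N(w)$ satisfies $U(v)\subseteq S$, and every free set has at most $q+1$ vertices.
\end{lem}
\begin{proof}
The first statement is \eqref{equ:u}. By Lemma \ref{Lem:exchange}, $N(w)\cap U(z)=\emptyset$ for all $z\in S_{q+1}$, which gives the second. A free set with at least two vertices does not contain $w$. So each of its members has a neighbor in $N(w)$, and these neighbors are distinct.
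\end{proof}

\subsection{Others}
We also need a simple way of finding cliques.

\begin{lem}\label{Lem:clique}
Let $B$ be a nonempty set of vertices in a graph. Suppose that any two non-adjacent vertices of $B$ have fewer than $|B|/2-2$ common neighbors, and that $B$ contains $p$ ordered pairs of distinct non-adjacent vertices. Then $B$ contains a clique with at least $|B|-4p/|B|$ vertices.
\end{lem}
\begin{proof}
Discard the vertices that are non-adjacent to more than $|B|/4$ others in $B$. There are at most $4p/|B|$ of them. Any two remaining vertices have at least $|B|/2-2$ common neighbors, so they are adjacent.
\end{proof}

\section{Proof outline of Theorem \ref{Thm:Turan}}\label{sec:outline}
By \eqref{equ:edges}, Theorem \ref{Thm:Turan} is a consequence of the following statement.

\begin{thm}\label{Thm:xi}
For every $\epsilon\in(0,1)$ and every sufficiently large $q$, every $C_4$-free graph with $0\le r\le(1-\epsilon)q^{2/3}$ satisfies $\xi+r^{3/2}>(1-\epsilon)q$.
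\end{thm}

We shall enlarge a counterexample to a graph on $q^2+q+1$ vertices which violates Theorem \ref{Thm:Furedi}. The quantity to follow during this process is $W$. Unlike $\xi$, it barely increases when a missing line is restored. Throughout, let
$$K=q^{1/3}\log^3q.$$

\begin{dfn}
A $C_4$-free graph is {\bf tame} if $0\le f(v)\le K$ for every vertex $v$, and
$$0\le r\le(1-\epsilon/2)q^{2/3},\qquad \xi\le 3q\log^3q,\qquad W\le(1-\epsilon/2)q^2.$$
\end{dfn}

In a tame graph we have $|S|\le f(V)=O(q^{5/3})$ and $W=\sum_{z\in S_{q+1}}u(z)$. Hence
\begin{equation}\label{equ:many-perfect}
\mbox{a tame graph has at least } n-|S|-W\ge\epsilon q^2/3 \mbox{ perfect vertices.}
\end{equation}
The proof has three steps.

\begin{itemize}[leftmargin=16mm]
\item[Step 1.] We pass to a tame graph, by a second moment estimate for a truncated deficiency.
\item[Step 2.] As long as $r>q^{0.01}$, we find one missing line and add it as a new vertex.
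\item[Step 3.] We find all the remaining lines at once, around a suitable perfect vertex.
\end{itemize}

The corresponding statements are as follows.

\begin{lem}\label{Lem:reduce}
If some $C_4$-free graph has $0\le r\le(1-\epsilon)q^{2/3}$ and $\xi+r^{3/2}\le(1-\epsilon)q$, then there is a tame graph with $\xi\le q$ and $W\le(1-3\epsilon/4)q^2$.
\end{lem}

\begin{lem}\label{Lem:one}
Let $G$ be tame with $r>q^{0.01}$. Then one can add a vertex to $G$ so that the resulting graph $G'$ is $C_4$-free, has all its deficiencies in $[0,K]$, and satisfies
$$\xi(G')\le\xi(G)+2K\quad\mbox{and}\quad W(G')\le W(G)+O(qK^2/r).$$
\end{lem}

\begin{lem}\label{Lem:last}
There is no tame graph with $r\le q^{0.01}$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{Thm:xi} (assuming Lemmas \ref{Lem:reduce}--\ref{Lem:last}).}
Suppose that the theorem fails. Start with the graph given by Lemma \ref{Lem:reduce}, and apply Lemma \ref{Lem:one} as long as $r>q^{0.01}$. At every stage we have $\xi\le q+2Kq^{2/3}\le3q\log^3q$. The total increase of $W$ is $O(qK^2\log q)=o(q^2)$. So every graph in the process is tame, and the last one contradicts Lemma \ref{Lem:last}. \QED

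\section{Reducing to tame graphs}\label{sec:reduce}
For an integer $m\ge1$, let $\phi(v)=\min\{f(v),m\}$ for $v\in S$, and $\phi(v)=0$ for $v\notin S$. Put
$$t=\frac{\phi(V)}q,\qquad T=f(S)-\phi(V),\qquad D=\sum_{v\in V}\big(\phi(N(v))-t\big)^2.$$
These quantities depend on $m$, whose value will always be specified. We have
$$\|A\phi\|^2=q\|\phi\|^2+q^2t^2-\phi^{\top}M\phi\quad\mbox{and}\quad\sum_v\phi(N(v))=q^2t-\sum_v\phi(v)(f(v)-1).$$
Expanding the square therefore gives
\begin{equation}\label{equ:D}
D=q\|\phi\|^2-\phi^{\top}M\phi+2t\sum_v\phi(v)(f(v)-1)+(q+1-r)t^2.
\end{equation}

\begin{lem}\label{Lem:variance}
If $r\le q/4$, $f(S)\le q^2/4$ and $\Delta(G)\le2q$, then for every $m\ge 1$,
$$D+\frac12qmT\le(q+1)t^2+Z+6mW.$$
\end{lem}
\begin{proof}
Let $\Gamma=\sum_{v\in S}(\phi(v)-1)f(v)\ge0$. For $v,w\in S$ we have $\phi(v)\phi(w)\ge\phi(v)+\phi(w)-1$. By \eqref{equ:W}, at most $W$ edges of $\dU$ leave $S$. So
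$$\phi^{\top}M\phi\ge\sum_{v\in S}(2\phi(v)-1)|U(v)\cap S|\ge\sum_{v\in S}u(v)+2\sum_{v\in S}(\phi(v)-1)u(v)-2mW.$$
By \eqref{equ:u}, we have $\sum_{v\in S}u(v)=qf(S)-Z$, and $u(v)\ge(q-r)f(v)-f^-(N(v))$ for each $v\in S$. Moreover $\sum_vf^-(N(v))\le2qf^-(V)\le2W$. It follows that
$$\phi^{\top}M\phi\ge qf(S)-Z+2(q-r)\Gamma-6mW.$$
Next, $\|\phi\|^2=f(S)+\Gamma-mT$ and $\sum_v\phi(v)(f(v)-1)=\Gamma+T$. Substituting in \eqref{equ:D}, we get
$$D\le(q+1)t^2+Z+6mW-(q-2r-2t)\Gamma-(qm-2t)T.$$
Since $r,t\le q/4$, the lemma follows.
\end{proof}

\begin{lem}\label{Lem:count}
Suppose that $r\le q^{2/3}$ and $|\xi|\le3q$. Then
$$W\le q(\xi+r^{3/2})+o(q^2).$$
If in addition $\Delta(G)\ge q+2$, then $W\ge(1-o(1))q^2$.
\end{lem}

\noindent{\it Proof.} We begin with some rough estimates.

\begin{claim}\label{Cla:rough}
Both $f(S)$ and $f^-(V)$ are $O(q^{5/3})$, and both $W$ and $Z$ are at most $O(q^{8/3})$.
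\end{claim}
\begin{proof}
By \eqref{equ:u} and \eqref{equ:balance}, we have $u(V)+\Phi=qf(V)+q\xi+r(r-1)=O(q^{8/3})$. So $u(V)$ and $\|f\|^2=\Phi+f(V)$ are both $O(q^{8/3})$.

Take $m=1$. Then $t=|S|/q\le2q$ and $\phi^{\top}M\phi\ge0$, so \eqref{equ:D} gives $D\le9qf(S)$. As $f(V)\ge(r-3)q$, the Cauchy--Schwarz inequality yields
$$Z=r|S|-\sum_wf(w)\phi(N(w))\le r|S|-tf(V)+\|f\|\sqrt D\le3f(S)+3\|f\|\sqrt{qf(S)}.$$
Hence
$$qf(S)=u(S)+Z\le O(q^{8/3})+3f(S)+O(q^{4/3})\sqrt{qf(S)},$$
which implies $qf(S)=O(q^{8/3})$. The other bounds follow from $f^-(V)=f(S)-f(V)$, from \eqref{equ:W}, and from $Z\le qf(S)$.
\end{proof}

Let $a$ be the maximum of $f^-$, attained at a vertex $v$. By Claim \ref{Cla:rough}, all but $O(q^{5/3})$ vertices lie in $S_{q+1}\backslash N(v)$. Each such vertex $z$ has $u(z)\ge a$ by Lemma \ref{Lem:exchange}. Therefore
\begin{equation}\label{equ:a}
W\ge(1-o(1))aq^2.
\end{equation}
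This proves the second assertion of the lemma. It also shows that $a=O(q^{2/3})$, so Lemma \ref{Lem:variance} applies to $G$.

Put $\lambda=4+\max\{Z,0\}/q^2$, so that $\lambda=O(q^{2/3})$. From \eqref{equ:balance}, \eqref{equ:W} and \eqref{equ:a} we obtain
$$W\le\lambda q^2,\qquad f^-(V)\le\lambda q,\qquad a\le2\lambda,\qquad f(S)\le(r+2\lambda)q.$$
Now take $m=\lceil\log q\rceil$. Since $t\le r+2\lambda$, Lemma \ref{Lem:variance} gives $D+\frac12qmT\le qr^2+O(m\lambda q^2)$. In particular,
\begin{equation}\label{equ:DT}
D\le qr^2+O(m\lambda q^2)=O(mq^{8/3})\quad\mbox{and}\quad T=O(q^{4/3}/m+\lambda q).
\end{equation}
We have $f\ge\phi-f^-$, and $|N(w)\cap S|\le\phi(N(w))$ for every $w$. Hence
\begin{align*}
Z&\le r|S|-\sum_{v\in S}\phi(N(v))+\sum_wf^-(w)\phi(N(w))\\
&\le(r-t)|S|+\sqrt{|S|D}+tf^-(V)+\sqrt{af^-(V)D}.
\end{align*}
We bound the four terms using \eqref{equ:DT} and $|S|=O(q^{5/3})$. As $r-t\le3+T/q$, the first is at most $O(q^2/m+\lambda q^{5/3})$. For the second,
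$$|S|D\le(r+2\lambda)q^2r^2+O(m\lambda q^{11/3})=q^2r^3+O(m\lambda q^{11/3}).$$
The third is $O(\lambda q^{5/3})$, and the fourth is $O(\lambda\sqrt m\,q^{11/6})$. Altogether,
$$Z\le qr^{3/2}+o(\lambda q^2).$$
Thus $\lambda\le5+o(\lambda)$, so $\lambda\le6$ and $Z\le qr^{3/2}+o(q^2)$. The first assertion now follows from \eqref{equ:balance}. \QED

\medskip

We record one consequence:
\begin{equation}\label{equ:xi-lower}
\mbox{every $C_4$-free graph with } 0\le r\le q^{2/3} \mbox{ has } \xi\ge-2q.
\end{equation}
Otherwise we could delete edges until $-2q-2\le\xi<-2q$. Lemma \ref{Lem:count} would then give $W<0$, contrary to \eqref{equ:W}.

\medskip

\noindent{\bf Proof of Lemma \ref{Lem:reduce}.}
Repeatedly delete a vertex whose current deficiency exceeds $K$. Each deletion lowers $\xi$ by more than $2K$. After $\lceil2q/K\rceil=o(q^{2/3})$ deletions we would have $r\le q^{2/3}$ and $\xi<-3q$, contrary to \eqref{equ:xi-lower}. So the process stops earlier, at a graph with all deficiencies at most $K$ and with
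$$r\le(1-\epsilon+o(1))q^{2/3},\qquad-2q\le\xi\le q,\qquad\xi+r^{3/2}\le(1-\epsilon+o(1))q.$$
By Lemma \ref{Lem:count}, this graph has $W\le(1-3\epsilon/4)q^2$, and consequently its maximum degree is at most $q+1$. Hence it is tame. \QED

\section{Finding one missing line}\label{sec:one}
In this section we prove Lemma \ref{Lem:one}. Let $G$ be tame with $r>q^{0.01}$. By \eqref{equ:xi-lower}, we have $|\xi|\le3q\log^3q=o(rq)$, and so $f(V)=(1+o(1))rq$.

We use $t$, $T$ and $D$ with $m=1$. Put $b(v)=|N(v)\cap S|$ and $h(v)=\max\{f(v)-1,0\}$. Then
$$t=|S|/q,\qquad T=h(V),\qquad D=\sum_v(b(v)-t)^2,$$
and for every vertex $x$,
\begin{equation}\label{equ:g-split}
g(x)=(b(x)-t)+(t-r)+h(N(x)).
\end{equation}
By \eqref{equ:balance}, we have $Z\le W+\Phi-q\xi\le3q^2+KT$. Since $t=O(r)$ and $K=o(q)$, Lemma \ref{Lem:variance} gives
\begin{equation}\label{equ:TD}
T=O(r^2+q)\quad\mbox{and}\quad D=O(qr^2+q^2).
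\end{equation}
As $|S|=f(V)-T=rq+r+\xi-T$, it follows that
\begin{equation}\label{equ:S}
|S|=(1+o(1))rq,\qquad q+T=o(|S|),\qquad t-r=O(q^{1/3}).
\end{equation}

\subsection{A free set of linear size}

\begin{dfn}
A vertex $x$ is {\bf typical} if $x\in S_q$ and $-K/2\le g(x)\le q^{0.665}$. Let $S^*$ be the set of typical vertices.
\end{dfn}

\begin{claim}\label{Cla:typical}
We have $|S^*|=(1-o(1))|S|$. Both the average degree and the maximum degree of $\dU[S^*]$ are $(1+o(1))q$.
\end{claim}
\begin{proof}
We have $\sum_{x\in S}h(N(x))=\sum_wh(w)b(w)\le tT+\sqrt{KTD}$. So \eqref{equ:g-split}, \eqref{equ:TD} and \eqref{equ:S} give
$$\frac1{|S|}\sum_{x\in S}|g(x)|=O\Big(\sqrt{r+q/r}+q^{1/3}+r\sqrt{K/q}+\sqrt{Kq}/r\Big)=O(q^{0.66}).$$
Hence only $o(|S|)$ vertices of $S$ have $g(x)>q^{0.665}$. Also $|S\backslash S_q|\le T=o(|S|)$.

If $r\le K/2$, then no vertex has $g(x)<-K/2$. If $r>K/2$, then such a vertex has $b(x)-t<-K/4$ by \eqref{equ:g-split}. The number of these vertices is at most
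$$\frac{16D}{K^2}=|S|\cdot O\Big(\frac r{K^2}+\frac q{rK^2}\Big)=o(|S|).$$
This proves the first statement.

Every typical vertex has $u(x)=(1+o(1))q$. The number of edges of $\dU$ leaving $S^*$ is at most
$$W+\sum_{x\in S\backslash S^*}u(x)\le q^2+q\big(|S\backslash S^*|+T\big)+\sum_{x\in S}|g(x)|=o(q|S|).$$
The second statement follows.
\end{proof}

The next claim uses that $r^3$ is less than $q^2$ by a constant factor.

\begin{claim}\label{Cla:triangles}
For at least $\epsilon|S|/5$ vertices $v\in S^*$, the set $U(v)\cap S^*$ spans at least $\epsilon q^2/8$ edges of $\dU$.
\end{claim}
\begin{proof}
Consider ordered triples $(x,v,y)$ of distinct typical vertices with $x,y\in U(v)$. By Claim \ref{Cla:typical} and convexity, there are at least $(1-o(1))q^2|S|$ of them. We count the triples in which $x$ and $y$ have a common neighbor $z$ in $G$.

First let $z\in S$. The number of possible ordered pairs $(x,y)$ is at most
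$$\sum_{z\in S}b(z)^2\le\big(t\sqrt{|S|}+\sqrt D\big)^2=|S|\big(r+O(\sqrt q)\big)^2.$$
By Lemma \ref{Lem:codegree}, each pair admits at most $r+2q^{0.665}+1$ choices of $v$. This case contributes at most $((1-\epsilon/2)^3+o(1))q^2|S|$ triples.

Now fix $z\in S_{q+1}$, and write $c_v=|N(v)\cap U(z)|$. By \eqref{equ:transversal}, a given $v$ admits at most $c_v(c_v+1)$ pairs $(x,y)$. We have $\sum_vc_v\le(q+1)u(z)$. Since $G$ is $C_4$-free, we also have $\sum_vc_v(c_v-1)\le u(z)^2$. Finally, $u(z)\le f(N(z))\le q+1+T$. Summing over $z$, this case contributes $O(W(q+T))=o(q^2|S|)$ triples.

Hence $x$ and $y$ are uncovered in at least $\epsilon q^2|S|/2$ triples. The vertices $v$ which are the middle of fewer than $\epsilon q^2/4$ such triples account for at most $\epsilon q^2|S|/4$ of them. Every $v$ is the middle of at most $(1+o(1))q^2$ triples, so the claim follows.
\end{proof}

Let $Q=\{x\in V:f(N(x))>q/\log q\}$ and $\mu=3q/\log q$. Note that $Q\cap S^*=\emptyset$. By Lemma \ref{Lem:codegree},
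\begin{equation}\label{equ:mu}
|U(x)\cap U(y)|\le\mu\quad\mbox{for all covered pairs } x,y\in V\backslash Q.
\end{equation}

\begin{claim}\label{Cla:Q}
$|Q|=O(q^{1/3}\log^2q)=o(K)$.
\end{claim}
\begin{proof}
If $x\in Q$, then $b(x)$ or $h(N(x))$ exceeds $q/(2\log q)$. Since $D=O(q^{7/3})$, the first holds for $O(q^{1/3}\log^2q)$ vertices. Suppose that the second holds for $j=\lceil q^{1/3}\log^2q\rceil$ vertices. Two neighborhoods share at most one vertex, so
$$T\ge\frac{jq}{2\log q}-Kj^2=\Omega(q^{4/3}\log q).$$
This contradicts \eqref{equ:TD}.
\end{proof}

For $v\in V$, let $\omega(v)$ be the sum of $|U(x)\cap Q|$ over all $x\in(U(v)\cap S_q)\backslash Q$.

\begin{claim}\label{Cla:seed}
There exist $v\in S^*$ with $\omega(v)=O(qK^2/r)$ and a free set $C_0\subseteq U(v)\cap S^*$ with $|C_0|\ge\epsilon q/20$.
\end{claim}
\begin{proof}
By \eqref{equ:u}, we have $u(x)\le2q$ for $x\in S_q\backslash Q$, and $u(y)\le3qK$ for every $y$. So
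$$\sum_v\omega(v)\le2q\sum_{y\in Q}u(y)\le6q^2K^2.$$
Thus one of the vertices $v$ in Claim \ref{Cla:triangles} has $\omega(v)=O(qK^2/r)$.

The graph $\dU[U(v)\cap S^*]$ has at most $2q$ vertices and at least $\epsilon q^2/8$ edges. So it has an induced subgraph $H$ of minimum degree at least $\epsilon q/16$. By \eqref{equ:mu} and averaging, the neighborhood $B$ in $H$ of some vertex contains at most $2q\mu$ ordered covered pairs. Lemma \ref{Lem:clique} gives a free subset of $B$ with at least $\epsilon q/16-O(\mu)\ge\epsilon q/20$ vertices.
\end{proof}

\subsection{The completion of the proof of Lemma \ref{Lem:one}}
Fix $v$ and $C_0$ as in Claim \ref{Cla:seed}. Let $C$ be a maximal free subset of $V\backslash Q$ containing $C_0\cup\{v\}$. By \eqref{equ:many-perfect} and Lemma \ref{Lem:perfect}, we have $|C|\le q+1$. A vertex $z\in S_{q+1}\backslash Q$ has $u(z)\le q/\log q$, so $C\subseteq S$.

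For $x\in C\cap S_q$, put $Y(x)=U(x)\backslash(C\cup Q)$. We show that these sets have bounded size on average, so that $C$ is nearly a whole line.

\begin{claim}\label{Cla:line}
$\sum_{x\in C\cap S_q}|Y(x)|=O(q)$.
\end{claim}
\begin{proof}
Let $y\notin C\cup Q$. By maximality, $y$ is covered with some member of $C$. So \eqref{equ:mu} gives $|U(y)\cap C|\le\mu$. Hence $y$ has a common neighbor with each of at least $|C|-\mu$ members of $C$. These common neighbors are distinct, and at most $q/\log q$ of them lie in $S$. Therefore $y$ has at least $|C|/2$ neighbors $z\in S_{q+1}$ with $N(z)\cap C\ne\emptyset$.

Now let $x\in C\cap S_q$. Since $C\subseteq U[x]$, equation \eqref{equ:transversal} shows that every $z\in S_{q+1}$ with $N(z)\cap C\neq\emptyset$ satisfies $|N(z)\cap Y(x)|\le|N(x)\cap U(z)|$. By double counting,
$$\frac{|C|}2\,|Y(x)|\le\sum_{z\in S_{q+1}}|N(x)\cap U(z)|.$$
The sets $N(x)$ with $x\in C$ are pairwise disjoint. So the right-hand sides sum to at most $W\le q^2$. As $|C|=\Omega(q)$, the claim follows.
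\end{proof}

Let $L=C\backslash\{v\}$, so that $|L|\le q$. By Claim \ref{Cla:line}, some $x_0\in C_0$ has $|Y(x_0)|=O(1)$. As $x_0$ is typical, Claim \ref{Cla:Q} gives
$$|L|\ge u(x_0)-|Y(x_0)|-|Q|\ge q-K/2-o(K)\ge q+1-K.$$
Let $G'$ be obtained from $G$ by adding a vertex $p$ with neighborhood $L$. Then $G'$ is $C_4$-free, and the deficiency of $p$ lies in $[1,K]$. Hence $\xi(G')\le\xi(G)+2K$. Since $L\subseteq S$, all deficiencies of $G'$ lie in $[0,K]$.

It remains to estimate $W(G')$. All notation below refers to $G$ unless stated otherwise. By Claims \ref{Cla:seed} and \ref{Cla:line}, and since $r\le K^2$,
\begin{equation}\label{equ:leftover}
\sum_{x\in L\cap S_q}|U[x]\backslash L|\le O(q)+\omega(v)=O(qK^2/r).
\end{equation}
In particular, some $x_1\in C_0$ has $|U[x_1]\backslash L|=O(K^2/r)$.

The vertices of degree $q+1$ in $G'$ are those of $L\cap S_q$ and of $S_{q+1}$. In $G'$, a vertex $x\in L\cap S_q$ can be uncovered only with $p$ and with vertices of $U[x]\backslash L$. By \eqref{equ:leftover}, these vertices contribute $O(qK^2/r)$ to $W(G')$.

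A vertex $z\in S_{q+1}$ keeps its old uncovered pairs, and it gains the pair $\{z,p\}$ exactly when $N(z)\cap L=\emptyset$. In that case \eqref{equ:transversal} shows that $z$ has a neighbor in $U[x_1]\backslash L$. So this happens for $O(qK^2/r)$ vertices $z$. We conclude that $W(G')\le W(G)+O(qK^2/r)$, which proves Lemma \ref{Lem:one}. \QED

\section{Finding the last missing lines}\label{sec:last}
In this section we prove Lemma \ref{Lem:last}. Suppose that $G$ is tame with $r\le q^{0.01}$. Then $|S|\le f(V)\le2q^{1.01}$. Again write $b(w)=|N(w)\cap S|$. Since $G$ is $C_4$-free, we have $\sum_wb(w)(b(w)-1)\le|S|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{equ:small}
\sum_{v\in S}f(N(v))=\sum_wf(w)b(w)\le f(V)+\sqrt{Kf(V)}\,|S|\le q^{1.7}.
\end{equation}
So $-Z\le q^{1.7}$. As $\Phi\le Kf(V)=o(q^2)$, identity \eqref{equ:balance} yields
\begin{equation}\label{equ:xi-small}
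\xi\le(1-\epsilon/2+o(1))q.
\end{equation}

\begin{claim}\label{Cla:all-lines}
There are $r$ pairwise disjoint free sets, each with at least $q-7q^{0.9}$ vertices.
\end{claim}
\begin{proof}
Let $P=\{v\in S:f(N(v))>q^{0.85}\}$. By \eqref{equ:small}, $|P|\le q^{0.85}$. By Lemma \ref{Lem:codegree},
\begin{equation}\label{equ:mu2}
|U(x)\cap U(y)|\le3q^{0.85}\quad\mbox{for all covered pairs } x,y\in S\backslash P.
\end{equation}
Call a vertex $v$ {\it bad} if $v\in P$, or if $(U(v)\cap S)\backslash P$ contains more than $q^{1.9}$ ordered covered pairs. By \eqref{equ:mu2}, the number of bad vertices is at most
$$|P|+3q^{0.85}|S|^2/q^{1.9}=O(q^{0.97}).$$
Together they have $o(q^2)$ neighbors. So by \eqref{equ:many-perfect}, some perfect vertex $w$ has no bad neighbor.

Let $v\in N(w)\cap S$. By Lemma \ref{Lem:perfect}, $U(v)\subseteq S$. By \eqref{equ:u}, $|U(v)\backslash P|\ge qf(v)-r-q^{0.85}$. Applying Lemma \ref{Lem:clique} to $U(v)\backslash P$, we obtain a free set $L_v\subseteq U(v)$ with
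$$|L_v|\ge qf(v)-6q^{0.9}.$$
Free sets have at most $q+1$ vertices, so $f(v)=1$. Since $f(N(w))=r$, there are exactly $r$ such vertices $v$. Any two of them are covered, so by \eqref{equ:mu2} any two of the sets $L_v$ share at most $3q^{0.85}$ vertices. Removing all shared vertices costs each set at most $3rq^{0.85}\le q^{0.9}$ vertices.
\end{proof}

For each set in Claim \ref{Cla:all-lines}, add a new vertex with that neighborhood. The sets are disjoint, so each remains free until it is used. The resulting graph $G_0$ is $C_4$-free and has $q^2+q+1$ vertices. By \eqref{equ:edges} and \eqref{equ:xi-small},
$$2e(G_0)\ge q(q+1)^2+q+1-\xi-2r(1+7q^{0.9})\ge q(q+1)^2+(\epsilon/2-o(1))q.$$
This contradicts Theorem \ref{Thm:Furedi}. Thus Lemma \ref{Lem:last} holds, and the proofs of Theorems \ref{Thm:xi} and \ref{Thm:Turan} are complete. \QED

\section{Ramsey numbers and Tur\'an numbers}\label{sec:Ramsey}
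Take $q=k$ and $n=q^2+q+1-r$. Since $(n-1)/q=q+1-r/q$, a $C_4$-free graph $G$ on $n$ vertices satisfies
\begin{equation}\label{equ:majority}
k\cdot e(G)\ge\binom n2\iff f(V)\le\frac{nr}q\iff\xi\le-\frac{r(r-1)}q.
\end{equation}

\noindent{\bf Proof of Theorems \ref{Thm:main} and \ref{Thm:tau}.}
Fix $\epsilon\in(0,1)$, let $k$ be large, and put $r=\lfloor(1-\epsilon)k^{2/3}\rfloor$. Then $r^{3/2}\le(1-\epsilon)q$. By Theorem \ref{Thm:xi}, every $C_4$-free graph on $n$ vertices has $\xi>0$. So \eqref{equ:majority} gives
$$R_k(C_4)\le\tau(k)\le k^2+k+1-\lfloor(1-\epsilon)k^{2/3}\rfloor.$$
As $\epsilon$ is arbitrary, both upper bounds follow.

For the lower bound on $\tau(k)$ we delete a dense subgraph from a polarity graph, a device also used by Tait and Timmons \cite{TT15}. Let $q=k=m^3$, where $m$ is a prime power, and let $r=m^2+m+1$. Remove the vertices of $ER_m$ from $ER_q$. The remaining graph $G$ has
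\begin{equation}\label{equ:subplane}
e(G)\ge\frac12q(q+1)^2-r(q+1)+\frac12m(m+1)^2=\frac12q(q+1)^2-rq+\Big(\frac12+o(1)\Big)q.
\end{equation}
By \eqref{equ:edges}, it has $\xi\le q+1-m(m+1)^2=-(2m-1)(m+1)$. On the other hand,
$$\frac{r(r-1)}q=\frac{m^2+m+1}{m^2}\,(m+1)\le(2m-1)(m+1).$$
So \eqref{equ:majority} gives $k\cdot\ex(n,C_4)\ge\binom n2$ for $n=k^2+k-m^2-m$. By averaging over induced subgraphs, the same inequality holds for all smaller $n$. Hence $\tau(k)>k^2+k-k^{2/3}-k^{1/3}$. \QED

\medskip

\noindent{\bf Proof of Corollary \ref{Coro:Turan}.}
The upper bound follows from Theorem \ref{Thm:Turan}. For the lower bound, delete any $r$ vertices from $ER_q$. This removes at most $r(q+1)=rq+o(q)$ edges. The last statement follows from \eqref{equ:subplane}. \QED

\section{Concluding remarks}\label{sec:concluding}
The neighborhood of a perfect vertex induces a perfect matching on $q+1$ vertices. So for even $q$ there are no tame graphs, and Section \ref{sec:reduce} already proves Theorem \ref{Thm:Turan}. For odd $q$ this parity obstruction disappears, and the completion in Sections \ref{sec:one} and \ref{sec:last} takes its place.

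For prime powers $k$ we now have
$$k^2+2\le R_k(C_4)\le k^2+k-(1-o(1))k^{2/3}.$$
It remains open whether $R_k(C_4)\le k^2+(1-c)k$ for some constant $c>0$ and all large $k$. By Theorem \ref{Thm:tau}, a proof must use more than the number of edges in the largest color class. A natural first question is the following. For $k=m^3$, can a complete graph on $k^2+k-m^2-m$ vertices be covered by $k$ copies of the graph in \eqref{equ:subplane}? A positive answer for infinitely many prime powers $m$ would show that Theorem \ref{Thm:main} is itself sharp.

The construction in \eqref{equ:subplane} depends on a subfield. It would also be interesting to know whether $(k^2+k-\tau(k))/k^{2/3}$ tends to infinity along the primes.

\end{document}
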